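\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}

\title[Sign-changing solutions: a short proof]{A short proof of the existence and multiplicity of sign-changing solutions for sub-cubic quasilinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Zhang, Liu, Tang and Zhang on the equation
\[
-\Delta u+V(x)u-u\Delta(u^2)=g(u),\quad x\in\R^3,
\]
where $g$ may be sub-cubic: there is a least energy radial sign-changing solution, and there are infinitely many sign-changing solutions if $g$ is odd. We multiply the exponential of the energy by cut-off functions of the norms of the positive and negative parts. At positive levels, the critical points of this product are exactly the sign-changing solutions, so the ordinary deformation lemma suffices. Neither a perturbed equation nor invariant sets of a descending flow are needed.
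\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns sign-changing solutions of
\begin{equation}\label{eq}
-\Delta u+V(x)u-u\Delta(u^2)=g(u),\quad x\in\R^3.
\end{equation}
The equation describes standing waves of the modified nonlinear Schr\"odinger equation, which arises for instance in the theory of superfluid films \cite{Ku}.

For $g(u)=|u|^{p-2}u$ with $p\ge4$, Liu, Wang and Wang \cite{LWW} found a least energy sign-changing solution by the Nehari method. For $p>4$, Deng, Peng and Wang \cite{DPW} constructed solutions with any prescribed number of nodes. When $2<p<4$, the monotonicity behind these arguments is lost, and so is the usual bound for Palais--Smale sequences. This range was reached by Zhang, Liu, Tang and Zhang \cite{ZLTZ} and by Jing and Liu \cite{JL1}. Later, Jing and Liu \cite{JL2} treated locally superlinear nonlinearities by a perturbation and an analysis of the descending flow. Huang, Zhang and Zhong \cite{HZZ} adapted the perturbation of \cite{ZLTZ} to obtain positive and high energy solutions of more general quasilinear equations.

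Our aim is a simpler proof of the main result of \cite{ZLTZ}. With $G(t)=\int_0^tg(s)\,ds$, its hypotheses are the following.
\begin{itemize}
\item[$(V_1)$] $V$ is continuous, bounded and radial, and $\inf_{\R^3}V>0$.
\item[$(g_1)$] $g$ is continuous and $g(t)/t\to0$ as $t\to0$.
\item[$(g_2)$] $g(t)=O(|t|^{p-1})$ as $|t|\to\infty$, for some $p\in(2,12)$.
\item[$(g_3)$] For some $\mu\in(2,4]$, one has $g(t)t\ge\mu G(t)>0$ for all $t\neq0$.
\item[$(V_2)$] $V$ has a weak gradient, $W(x):=x\cdot\nabla V(x)$ belongs to $L^\infty(\R^3)$ or to $L^{3/2}(\R^3)$, and $W\le\frac{\mu-2}{\mu}V$ a.e.
\end{itemize}
As in \cite{ZLTZ}, we work with radial functions. A \emph{solution} is a radial $u\in H^1(\R^3)$ with $u\nabla u\in L^2(\R^3)$ such that
\begin{equation}\label{weak}
\int_{\R^3}\Bigl[(1+2u^2)\nabla u\cdot\nabla\xi+\bigl(2u|\nabla u|^2+Vu-g(u)\bigr)\xi\Bigr]=0
\quad\text{for all }\xi\in C_0^\infty(\R^3).
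\end{equation}
A sign-changing solution has \emph{least energy} if it minimizes
\[
\mathcal J(u)=\frac12\int_{\R^3}\bigl[(1+2u^2)|\nabla u|^2+Vu^2\bigr]-\int_{\R^3}G(u)
\]
among all such sign-changing solutions.

\begin{theorem}[{\cite[Theorem 1.1]{ZLTZ}}]\label{main}
Under $(V_1)$, $(V_2)$ and $(g_1)$--$(g_3)$, equation \eqref{eq} possesses a least energy sign-changing solution. When $g$ is odd, it possesses a sequence of sign-changing solutions whose energies tend to $+\infty$.
\end{theorem}

A standard change of variables turns $\mathcal J$ into a $C^1$ functional $I$. Three difficulties remain.

First, the critical points must change sign. In \cite{ZLTZ} this is achieved through an auxiliary solution operator, a locally Lipschitz approximation of it, flow-invariant neighborhoods of the positive and negative cones, and two abstract theorems from \cite{LLW}. We replace all of these by the functional
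\[
F(v)=\chi\bigl(\rho^{-q}|v^+|_q^q\bigr)\,\chi\bigl(\rho^{-q}|v^-|_q^q\bigr)\,e^{I(v)},
\]
where $\chi$ increases from $0$ to $1$ and $\rho>0$ is small but fixed. It vanishes on both cones. Wherever a cut-off is active, the cut-off and $I$ both increase when the corresponding part $v^\pm$ is enlarged. Hence the cut-offs create no critical points at positive levels (Lemma \ref{barrier}). This is the new ingredient of the proof, and we do not know of an earlier use of it.

Second, Palais--Smale sequences are not known to be bounded. In \cite{ZLTZ}, two terms are added to the equation and later removed by a limiting argument. Since we have no cones to preserve, we can instead apply the ordinary deformation lemma with a dilation parameter as an extra variable. This device is due to Jeanjean \cite{J97}. It was used for symmetric minimax values by Hirata, Ikoma and Tanaka \cite{HIT}, and for normalized solutions of the quasilinear equation by Yang and Zhao \cite{YZ}.

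Third, the minimax values must diverge. With no perturbation to remove, the comparison functional of \cite{ZLTZ} is unnecessary, and one application of the Borsuk--Ulam theorem is enough.

\begin{remark}
The remaining ingredients are known. Inequality \eqref{coercive} is the combination of identities used in \cite{ZLTZ}, with different weights. Lemma \ref{negative} uses the dilation argument of Berestycki and Lions \cite{BL}. Two-parameter minimax classes for nodal solutions appear in \cite{CSS}, and the intersection argument in Section 3.4 is modeled on Bartsch's fountain theorem, see \cite[Chapter 3]{W}. No result of \cite{ZLTZ} or \cite{LLW} is assumed.
\end{remark}

The same functional also yields the two companion results of \cite{ZLTZ}, in which $(V_2)$ is dropped. Put $\mathcal G(t)=\frac14g(t)t-G(t)$ and, keeping the label used there, consider the following condition.
\begin{itemize}
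\item[$(g_5)$] For some $\gamma\ge1$, one has $\mathcal G(\theta t)\le\gamma\mathcal G(t)$ for all $t\in\R$ and $\theta\in[0,1]$.
\end{itemize}

\begin{theorem}\label{second}
The conclusions of Theorem \ref{main} also hold under $(V_1)$, $(g_1)$, $(g_2)$ and $(g_5)$, provided that $G(t)>0$ for $t\ne0$.
\end{theorem}

This contains \cite[Theorem 1.2]{ZLTZ}, where $G(t)/t^4\to\infty$ is assumed in addition, and \cite[Theorem 1.3]{ZLTZ}, where $g(t)=t^3$.

Section 2 sets up the problem and states the classical tools. Theorem \ref{main} is proved in Section 3 and Theorem \ref{second} in Section 4.

\section{Preliminaries}

In this section only $(V_1)$, $(g_1)$ and $(g_2)$ are assumed. Integrals without a domain are over $\R^3$, and $|\cdot|_s$ is the norm of $L^s(\R^3)$. We write $v^+=\max\{v,0\}$ and $v^-=\min\{v,0\}$. Let $E=H^1_r(\R^3)$ be the space of radial $H^1$ functions, with inner product $(v,w)=\int(\nabla v\cdot\nabla w+Vvw)$ and norm $\|\cdot\|$. Fix $q=\max\{3,p/2\}\in(2,6)$. The embedding $E\subset L^q(\R^3)$ is compact \cite[Corollary 1.26]{W}.

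Following \cite{CJ,LWW03}, let $f$ be the inverse of $u\mapsto\int_0^u\sqrt{1+2\tau^2}\,d\tau$. It is smooth and odd, and
\begin{equation}\label{f}
f'=(1+2f^2)^{-1/2}\in(0,1],\qquad f'(0)=1,\qquad \lim_{|t|\to\infty}f^2(t)/|t|=\sqrt2 .
\end{equation}
The map $v\mapsto f(v)$ is a bijection from $E$ onto $\{u\in E:u\nabla u\in L^2\}$ that preserves signs. Set $Q(v)=\int(|\nabla v|^2+Vf^2(v))$ and
\[
I(v):=\mathcal J(f(v))=\frac12Q(v)-\int G(f(v))=\frac12\|v\|^2-\int\tilde G(x,v),
\]
where $\tilde G(x,t)=\int_0^t\tilde g(x,s)\,ds$ and $\tilde g(x,t)=g(f(t))f'(t)+V(x)(t-f(t)f'(t))$. By \eqref{f}, $\tilde g$ is $o(t)$ at zero and $O(|t|+|t|^{p/2-1})$ at infinity, uniformly in $x$. So for each $\epsilon>0$,
\begin{equation}\label{growth}
|\tilde g(x,t)|\le\epsilon|t|+C_\epsilon|t|^{q-1},
\end{equation}
and $I\in C^1(E,\R)$.

The function $u=f(v)$ is a solution if and only if $I'(v)=0$. Indeed, the substitution $\xi=f'(v)z$ turns \eqref{weak} into $(v,z)=\int\tilde g(x,v)z$. If $I'(v)=0$, averaging over rotations gives this identity for all $z\in H^1(\R^3)$, in particular for $z=\xi/f'(v)$. For the converse, take $z$ in the dense subspace $C_0^\infty(\R^3\setminus\{0\})$. Then $\xi=f'(v)z$ is admissible in \eqref{weak} by mollification, since $u$ is locally bounded away from the origin.

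The function $\psi=f/f'$ satisfies $\psi(0)=0$ and $\psi'=2-(f')^2\in[1,2]$. Hence $\|\psi(v)\|\le2\|v\|$, and
\begin{equation}\label{test}
\langle I'(v),\psi(v)\rangle=\int\bigl(2-f'(v)^2\bigr)|\nabla v|^2+\int Vf^2(v)-\int g(f(v))f(v).
\end{equation}

\begin{lemma}\label{basic}
{\rm(1)} There is $C>0$ such that $\|v\|\le C(1+Q(v))$ on $E$.

{\rm(2)} There is $\rho>0$ such that $I(v)\ge\frac14\|v\|^2$ and $\langle I'(v),v\rangle\ge\frac12\|v\|^2$ whenever $|v|_q\le\rho$.

{\rm(3)} Every bounded sequence with $I'(v_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
(1) Considering $|t|\le1$ and $|t|\ge1$ separately, we get $t^2\le C(f^2(t)+|f(t)||t|^3)$. The claim follows, since by the Cauchy--Schwarz and Sobolev inequalities
\[
|v|_2^2\le C\bigl(|f(v)|_2^2+|f(v)|_2|v|_6^3\bigr)\le C\bigl(Q(v)+Q(v)^2\bigr).
\]

(2) By \eqref{growth}, both $\int\tilde G(x,v)$ and $\int\tilde g(x,v)v$ are at most $\epsilon|v|_2^2+C_\epsilon\rho^{q-2}|v|_q^2$. This is at most $\frac14\|v\|^2$ if first $\epsilon$ and then $\rho$ is chosen small.

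(3) Along a subsequence, $v_n\rightharpoonup v$ in $E$ and $v_n\to v$ in $L^q$. For every $\epsilon>0$, \eqref{growth} gives
\begin{align*}
\|v_n-v\|^2&=\langle I'(v_n)-I'(v),v_n-v\rangle+\int\bigl(\tilde g(x,v_n)-\tilde g(x,v)\bigr)(v_n-v)\\
&\le o(1)+C\epsilon+CC_\epsilon|v_n-v|_q=C\epsilon+o(1).\qedhere
\end{align*}
\end{proof}

The only result of critical point theory needed for Theorem \ref{main} is the quantitative deformation lemma.

\begin{lemma}[{\cite[Lemmas 2.3 and 3.1]{W}}]\label{deform}
Let $X$ be a Hilbert space, $\Phi\in C^1(X,\R)$, $S\subset X$, $c\in\R$ and $\varepsilon,\delta>0$. Suppose that $\|\Phi'(z)\|\ge8\varepsilon/\delta$ whenever $|\Phi(z)-c|\le2\varepsilon$ and $\operatorname{dist}(z,S)\le2\delta$. Then there is $\eta\in C(X,X)$ such that
\[
\eta(z)=z\ \text{ if }\Phi(z)<c-2\varepsilon,\qquad
\Phi(\eta(z))\le c-\varepsilon\ \text{ if }z\in S\text{ and }\Phi(z)\le c+\varepsilon .
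\]
If $\Phi$ and $S$ are invariant under a linear isometric involution, then $\eta$ can be chosen to commute with it.
\end{lemma}

We also use two classical topological facts. By Brouwer's theorem, if $D\subset\R^m$ is a closed cube and $h\in C(D,\R^m)$ is the identity on $\partial D$, then $h(D)\supset D$. By the Borsuk--Ulam theorem, if $O\subset\R^m$ is a bounded open symmetric neighborhood of $0$, then every odd continuous map $\partial O\to\R^{m-1}$ has a zero.

\section{Proof of Theorem \ref{main}}

\subsection{A modified functional}

Fix $\rho$ as in Lemma \ref{basic}(2). Let $\chi(a)=a(2-a)$ for $a\le1$ and $\chi(a)=1$ for $a\ge1$, and define
\[
N_\pm(v)=\rho^{-q}|v^\pm|_q^q,\qquad F(v)=\chi(N_+(v))\,\chi(N_-(v))\,e^{I(v)} .
\]
Then $F\in C^1(E,\R)$ and $0\le F\le e^I$. The functional $F$ vanishes at every function that does not change sign, and it is even if $g$ is odd. Moreover, $F=e^I$ on the open set
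\[
U=\{v\in E:\ |v^+|_q>\rho,\ |v^-|_q>\rho\}.
\]

\begin{lemma}\label{barrier}
There is $\kappa>0$ such that $\|F'(v)\|\ge\kappa F(v)$ for all $v\in E\setminus U$.
\end{lemma}

\begin{proof}
We may assume that $F(v)>0$ and $a:=N_+(v)\in(0,1]$, the case $N_-(v)\le1$ being the same. Note that $\langle N_+'(v),v^+\rangle=qa$, that $\langle N_-'(v),v^+\rangle=0$, and that $\langle I'(v),v^+\rangle=\langle I'(v^+),v^+\rangle$. By Lemma \ref{basic}(2),
\[
\frac{\langle F'(v),v^+\rangle}{F(v)}=\langle I'(v^+),v^+\rangle+q\,\frac{2-2a}{2-a}\ge\frac12\|v^+\|^2+q(1-a).
\]
If $a\le\frac12$, the right side is at least $\frac12\|v^+\|^2+1\ge\|v^+\|$. If $a>\frac12$, the Sobolev inequality gives $\|v^+\|\ge c_0$ with $c_0>0$ independent of $v$, and the right side is at least $\frac{c_0}2\|v^+\|$. Take $\kappa=\min\{1,c_0/2\}$.
\end{proof}

We now describe the geometry of $F$. Let $\Sigma=\{v\in E:|v^+|_q=|v^-|_q=\rho\}$. Since $I(v)=I(v^+)+I(v^-)$, Lemma \ref{basic}(2) and the Sobolev inequality give
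\begin{equation}\label{sigma}
F(v)\ge e^{\|v\|^2/4}\ \text{ for }v\in\Sigma,\qquad \inf_\Sigma F>1.
\end{equation}

\begin{lemma}\label{negative}
For each $m\ge1$ there are nonnegative $e_1,\dots,e_m\in E$ with disjoint supports such that $|e_i|_q>\rho$ for all $i$, and $F(\sum t_ie_i)<1$ whenever $\max_i|t_i|=1$.
\end{lemma}

\begin{proof}
By $(g_3)$, $G(t)\ge\min\{G(1),G(-1)\}|t|^\mu$ for $|t|\ge1$. So the function $H(t)=G(f(t))-\frac12|V|_\infty f^2(t)$ is bounded below and tends to $+\infty$ as $|t|\to\infty$. Also $H(0)=0$. Take nonzero, nonnegative, radial $w_1,\dots,w_m\in C_0^\infty(\R^3)$ with disjoint supports. Each function $\tau\mapsto\int H(\tau w_i)$ is bounded below, and tends to $+\infty$ as $|\tau|\to\infty$ by Fatou's lemma. Hence we can fix $T$ such that $\int H(T\sum t_iw_i)\ge1$ whenever $\max_i|t_i|=1$. Put $e_i=Tw_i(\cdot/R)$. If $R$ is large, then for all these $t$,
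\[
I\Bigl(\sum t_ie_i\Bigr)\le\frac{RT^2}{2}\sum|\nabla w_i|_2^2-R^3<0,
\]
and so $F(\sum t_ie_i)<1$. Finally, $I(e_i)<0$ forces $|e_i|_q>\rho$ by Lemma \ref{basic}(2).
\end{proof}

\subsection{Dilations and compactness}

Condition $(V_2)$ enters only through this subsection. Write $(s*v)(x)=v(e^{-s}x)$. The map $(s,v)\mapsto s*v$ is continuous from $\R\times E$ to $E$, and $\|s*v\|\le C\|v\|$ for $|s|\le1$. The Pohozaev functional is
\[
P(v)=\frac12|\nabla v|_2^2+\frac12\int(3V+W)f^2(v)-3\int G(f(v)).
\]

\begin{lemma}\label{poho}
{\rm(1)} The function $(s,v)\mapsto I(s*v)$ is $C^1$, and $\partial_sI(s*v)=P(s*v)$.

{\rm(2)} If $I'(v)=0$, then $P(v)=0$.

{\rm(3)} If $\sup_nI(v_n)<\infty$, $I'(v_n)\to0$ and $P(v_n)\to0$, then $(v_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
As a function of $r=|x|$, $V$ is locally absolutely continuous on $(0,\infty)$, and $W=rV'(r)$ a.e.

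(1) With $M(s,v)=\int V(e^sx)f^2(v)$, we have
\[
I(s*v)=\frac{e^s}2|\nabla v|_2^2+\frac{e^{3s}}2M(s,v)-e^{3s}\int G(f(v)).
\]
The derivative $\partial_vM$ is represented by $2V(e^sx)f(v)f'(v)$, which is continuous from $\R\times E$ to $L^2$ by dominated convergence. By Fubini's theorem,
\[
M(b,v)-M(a,v)=\int_a^b\Bigl(e^{-3s}\int Wf^2(s*v)\Bigr)ds .
\]
The expression in parentheses is continuous in $(s,v)$, because $v\mapsto f^2(v)$ is continuous from $E$ to $L^1\cap L^3$. It is therefore $\partial_sM$, and (1) follows.

(2) On $(0,\infty)$, the function $v=v(r)$ is $C^2$ and $v''+\frac2rv'=(Vf(v)-g(f(v)))f'(v)$. Hence $Z=r^3\bigl(-\frac12(v')^2+\frac12Vf^2(v)-G(f(v))\bigr)$ is locally absolutely continuous, with
\[
Z'=r^2\Bigl(\frac12(v')^2+\frac12(3V+W)f^2(v)-3G(f(v))\Bigr).
\]
Both $Z'$ and $Z/r$ are integrable on $(0,\infty)$. So $Z$ has limits at $0$ and $\infty$, and both are zero. Thus $P(v)=4\pi\int_0^\infty Z'\,dr=0$.

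(3) By \eqref{test}, $(V_2)$ and $(g_3)$, every $v\in E$ satisfies
\begin{equation}\label{coercive}
\begin{aligned}
5I(v)-P(v)-\frac2\mu\langle I'(v),\psi(v)\rangle
&\ge\Bigl(2-\frac4\mu\Bigr)|\nabla v|_2^2+\int\Bigl(\frac{\mu-2}{\mu}V-\frac W2\Bigr)f^2(v)\\
&\quad+\frac2\mu\int\bigl[g(f(v))f(v)-\mu G(f(v))\bigr]\\
&\ge\frac{\mu-2}{2\mu}\,Q(v).
\end{aligned}
\end{equation}
With Lemma \ref{basic}(1) and $\|\psi(v_n)\|\le2\|v_n\|$, this yields $\|v_n\|\le C+o(1)\|v_n\|$. So $(v_n)$ is bounded, and Lemma \ref{basic}(3) applies.
\end{proof}

\begin{lemma}\label{minimax}
Let $D\subset\R^m$ be a closed cube and $\varphi_0\in C(D,E)$. Set
\[
\Gamma=\{\varphi\in C(D,E):\varphi=\varphi_0\text{ on }\partial D\},\qquad c=\inf_{\varphi\in\Gamma}\max_DF\circ\varphi .
\]
If $\max_{\partial D}F\circ\varphi_0<1<c$, then $I$ has a sign-changing critical point at the level $\log c$. If $g$ and $\varphi_0$ are odd and $D=-D$, the same holds with $\Gamma$ restricted to odd maps.
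\end{lemma}

\begin{proof}
By Lemma \ref{poho}(1) and the identity $N_\pm(s*w)=e^{3s}N_\pm(w)$, the functional $\Phi(s,w)=F(s*w)$ is $C^1$ on $\R\times E$. Let $\delta>0$ satisfy $c-2\delta^2>1$. We claim that there is $(s,w)$ with
\begin{equation}\label{almost}
|s|\le2\delta,\qquad|\Phi(s,w)-c|\le2\delta^2,\qquad\|\Phi'(s,w)\|<8\delta .
\end{equation}
Otherwise Lemma \ref{deform} applies with $S=\{0\}\times E$ and $\varepsilon=\delta^2$, and in the odd case with the involution $(s,w)\mapsto(s,-w)$. Choose $\varphi\in\Gamma$ with $\max_DF\circ\varphi\le c+\varepsilon$, and write $\eta(0,\varphi(t))=(s(t),w(t))$. The map $t\mapsto s(t)*w(t)$ belongs to $\Gamma$, and $F\le c-\varepsilon$ on its image. This contradicts the definition of $c$.

Take $(s_n,w_n)$ as in \eqref{almost} with $\delta=\delta_n\to0$, and put $v_n=s_n*w_n$. Then $F(v_n)\to c$. Also $F'(v_n)\to0$, since $\langle F'(v_n),z\rangle=\langle\partial_w\Phi(s_n,w_n),(-s_n)*z\rangle$. By Lemma \ref{barrier}, $v_n\in U$ for large $n$. As $F=e^I$ on this open set,
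\[
I(v_n)\to\log c,\qquad I'(v_n)=\frac{F'(v_n)}{F(v_n)}\to0,\qquad P(v_n)=\frac{\partial_s\Phi(s_n,w_n)}{F(v_n)}\to0 .
\]
By Lemma \ref{poho}(3), a subsequence converges to some $v$. It satisfies $I'(v)=0$, $I(v)=\log c$ and $|v^\pm|_q\ge\rho$.
\end{proof}

\subsection{Existence of a sign-changing solution}

\begin{proof}[Proof of Theorem \ref{main} (existence part)]
\textbf{Step 1.} Take $e_1,e_2$ from Lemma \ref{negative}, and let $D=[0,1]^2$ and $\varphi_0(t)=t_1e_1-t_2e_2$. Then $F\circ\varphi_0=0$ on the two sides where $t_1t_2=0$, and $F\circ\varphi_0<1$ on the other two. For $\varphi\in\Gamma$, the map
\[
h(t)=\Bigl(\frac{|\varphi(t)^+|_q}{|e_1|_q},\frac{|\varphi(t)^-|_q}{|e_2|_q}\Bigr)
\]
is the identity on $\partial D$. By Brouwer's theorem it takes the value $(\rho/|e_1|_q,\rho/|e_2|_q)\in D$, which means that $\varphi(D)$ meets $\Sigma$. So $c\ge\inf_\Sigma F>1$, and by Lemma \ref{minimax} the set
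\[
\mathcal N=\{v\in E:\ I'(v)=0,\ v^+\neq0,\ v^-\neq0\}
\]
is nonempty.

\textbf{Step 2.} If $v\in\mathcal N$, then $\langle I'(v^\pm),v^\pm\rangle=0$, so $|v^\pm|_q>\rho$ by Lemma \ref{basic}(2). Hence $\mathcal N$ is closed. By Lemma \ref{poho}(2) and (3), a minimizing sequence for $I$ on $\mathcal N$ has a convergent subsequence. If $v$ is its limit, then $f(v)$ is a least energy sign-changing solution.
\end{proof}

\subsection{Multiplicity of sign-changing solutions}

\begin{proof}[Proof of Theorem \ref{main} (multiplicity part)]
Let $g$ be odd. Fix an orthonormal basis $(b_i)$ of $E$, and put $\Sigma_j=\Sigma\cap\{b_1,\dots,b_j\}^\perp$. A bounded sequence $v_k\in\Sigma_{j_k}$ with $j_k\to\infty$ would tend to $0$ weakly, and so in $L^q$, which is impossible on $\Sigma$. Therefore $\inf_{\Sigma_j}\|v\|\to\infty$, and \eqref{sigma} gives $\inf_{\Sigma_j}F\to\infty$.

Given $j$, apply Lemma \ref{negative} with $m=j+2$. Let $D=[-1,1]^m$ and $\varphi_0(t)=\sum t_ie_i$, so that $F\circ\varphi_0<1$ on $\partial D$. Let $c_j$ be the minimax value of Lemma \ref{minimax} over odd maps. For an odd $\varphi\in\Gamma$, the set
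\[
O=\bigl\{t\in D:\ \max\{|\varphi(t)^+|_q,|\varphi(t)^-|_q\}<\rho\bigr\}
\]
does not meet $\partial D$, because $|e_i|_q>\rho$ for all $i$. So it is a bounded open symmetric neighborhood of $0$ in $\R^m$, and the maximum above equals $\rho$ on $\partial O$. By the Borsuk--Ulam theorem, the odd map
\[
t\mapsto\bigl(|\varphi(t)^+|_q-|\varphi(t)^-|_q,\ (\varphi(t),b_1),\dots,(\varphi(t),b_j)\bigr)\in\R^{m-1}
\]
vanishes at some $t\in\partial O$, and then $\varphi(t)\in\Sigma_j$. Thus $c_j\ge\inf_{\Sigma_j}F>1$. Lemma \ref{minimax} provides sign-changing solutions with energies $\log c_j\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{second}}

Taking $\theta=0$ in $(g_5)$ gives $\mathcal G\ge0$, so $(g_3)$ holds with $\mu=4$. Only Section 3.2 has to be replaced. Recall that a Cerami sequence for $\Phi$ at level $c$ satisfies $\Phi(v_n)\to c$ and $(1+\|v_n\|)\Phi'(v_n)\to0$. The Cerami condition at $c$ says that every such sequence has a convergent subsequence. The next proof adapts a rescaling argument of Jeanjean \cite{J99}.

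\begin{lemma}\label{cerami}
$I$ satisfies the Cerami condition at every level, and $I\ge0$ at its critical points.
\end{lemma}

\begin{proof}
By \eqref{test},
\[
I(v)-\frac14\langle I'(v),\psi(v)\rangle=\frac14\|f(v)\|^2+\int\mathcal G(f(v)).
\]
This proves the second claim. For a Cerami sequence $(v_n)$ and $u_n=f(v_n)$, it also bounds $\|u_n\|$ and $\int\mathcal G(u_n)$. Put $B_n=\int u_n^2|\nabla u_n|^2$. Then $Q(v_n)=\|u_n\|^2+2B_n$, and so $\int G(u_n)=B_n+O(1)$. By Lemma \ref{basic}(1) and (3), it suffices to bound $B_n$.

Suppose that $B_n\to\infty$ along a subsequence. For $0<\theta\le1$ we have
\[
\frac{d}{d\theta}\bigl(\theta^{-4}G(\theta t)\bigr)=4\theta^{-5}\mathcal G(\theta t)\le4\gamma\theta^{-5}\mathcal G(t),
\]
and integration over $[\theta,1]$ gives $\theta^4G(t)\le G(\theta t)+\gamma\mathcal G(t)$. Fix $L>\gamma\sup_n\int\mathcal G(u_n)$ and take $\theta_n=(L/B_n)^{1/4}\to0$. Then
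\[
L+o(1)\le\int G(\theta_nu_n)+\gamma\int\mathcal G(u_n).
\]
Now $|\theta_nu_n|_2\to0$, while $|\theta_nu_n|_{12}^4=\theta_n^4|u_n^2|_6^2\le CL$ by the Sobolev inequality. By interpolation $|\theta_nu_n|_p\to0$, so $\int G(\theta_nu_n)\to0$. This contradicts the choice of $L$.
\end{proof}

We use the following case of the deformation theorem of Bartolo, Benci and Fortunato \cite[Theorem 1.3]{BBF}. Suppose that $\Phi\in C^1(E,\R)$ satisfies the Cerami condition at all levels in $(1,\infty)$, and that $c>1$ is not a critical value. Then there are $\varepsilon>0$ and $\eta\in C(E,E)$ such that $\eta$ is the identity on $\{\Phi\le1\}$ and maps $\{\Phi\le c+\varepsilon\}$ into $\{\Phi\le c-\varepsilon\}$. If $\Phi$ is even, $\eta$ can be taken odd.

\begin{proof}[Proof of Theorem \ref{second}]
By Lemma \ref{barrier}, a Cerami sequence for $F$ at a positive level eventually lies in $U$, and is therefore a Cerami sequence for $I$. So $F$ satisfies the Cerami condition at positive levels. The value $c$ in Lemma \ref{minimax} must then be critical for $F$, since otherwise composing an almost optimal $\varphi\in\Gamma$ with $\eta$ would contradict its definition. The corresponding critical point lies in $U$ by Lemma \ref{barrier}, so Lemma \ref{minimax} remains true. Sections 3.3 and 3.4 now apply as written, with Lemma \ref{cerami} in place of Lemma \ref{poho} in Step 2.
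\end{proof}

\end{document}
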